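\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\def \a {\alpha}
\def \b {\beta}
\def \D {\Delta}

\title{Many cliques with given order, size and maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum number of cliques in a graph of maximum degree at most $\D$ is known when either the number of vertices or the number of edges is fixed. When both are fixed, Cambie, de Joannis de Verclos, and Kang conjectured that, in the range left open by these results, every extremal graph consists of copies of $K_{\D+1}$ and one further graph on fewer than $2(\D+1)$ vertices. They made this conjecture for cliques of each fixed order $t$ and for the total number of cliques, and the case $t=3$ was recently disproved. We decide every case of the conjecture for all sufficiently large $\D$. It is true for the total number of cliques, and for $3 \le t \le \D+1$ it is true if and only if $t > (\D+1)/2$.
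\end{abstract}

\section{Introduction}

A basic family of problems in extremal graph theory asks how many complete subgraphs a graph can have when its degrees are bounded. We write $k_t(G)$ for the number of copies of $K_t$ in a graph $G$, and we put $\tilde{k}(G) = \sum_{t \ge 2} k_t(G)$. For graphs with a given number of vertices, Cutler and Radcliffe \cite{CR} found the maximum of $\tilde k$. Gan, Loh, and Sudakov \cite{GLS} reduced the problem for $k_t$ to the case of triangles, which was solved by Chase \cite{C} (see also \cite{CD}).

\begin{theorem}[\cite{C}, \cite{CR}, \cite{GLS}] \label{order}
Let $n = q(\D+1)+r$ with $0 \le r \le \D$. Among the graphs with $n$ vertices and maximum degree at most $\D$, the graph $qK_{\D+1} \cup K_r$ maximizes $\tilde k$, and it maximizes $k_t$ for every $t \ge 3$.
\end{theorem}

Kirsch and Radcliffe \cite{KR} proposed fixing the number of edges instead. For $0 \le h < d$, the colex graph with $\binom d2 + h$ edges is obtained from $K_d$ by adding one vertex of degree $h$. Without a degree bound, it is extremal by the Kruskal--Katona theorem.

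\begin{theorem}[\cite{Ka}, \cite{Kr}] \label{KK}
Let $s \ge 2$ and $0 \le h < d$. A graph with at most $\binom d2 + h$ edges has at most $\binom ds + \binom h{s-1}$ copies of $K_s$.
\end{theorem}

With a degree bound, the problem was solved by Kirsch and Radcliffe \cite{KR1} for $\tilde k$, and by Chakraborti and Chen \cite{CC} for $k_t$.

\begin{theorem}[\cite{CC}, \cite{KR1}] \label{size}
Among the graphs with $m$ edges and maximum degree at most $\D$, the quantities $\tilde k$ and $k_t$, $t \ge 3$, are maximized by the disjoint union of $\lfloor m/\binom{\D+1}{2} \rfloor$ copies of $K_{\D+1}$ and a colex graph.
\end{theorem}

Cambie, de Joannis de Verclos, and Kang \cite{CDK} asked what happens when both parameters are prescribed. The following terms will be convenient.

\begin{definition}
Fix $\D$. An \emph{$(n,m)$-graph} is a graph with $n$ vertices, $m$ edges, and maximum degree at most $\D$. Writing $n = q(\D+1)+r$ with $0 \le r \le \D$, we call the pair $(n,m)$ \emph{critical} if $q \ge 1$ and
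$$q\binom{\D+1}{2} + \binom r2 < m \le \frac{\D n}{2}.$$
\end{definition}

For smaller $m$, the graph in Theorem \ref{size} fits on $n$ vertices and answers the question. For a critical pair, the graph in Theorem \ref{order} has too few edges, and at least one of its copies of $K_{\D+1}$ has to be given up. It was conjectured that one is always enough.

\begin{conjecture}[\cite{CDK}] \label{conj}
Let $(n,m)$ be critical, and let $G$ be an $(n,m)$-graph that maximizes $\tilde k$, or that maximizes $k_t$ for a fixed $t$. Then $G = (q-1)K_{\D+1} \cup H$ for some graph $H$.
\end{conjecture}

Only $3 \le t \le \D+1$ is of interest, because the other counts are the same for all $(n,m)$-graphs. Chen, Gong, Lu, Tu, and Yuan \cite{CGLTY} recently studied the conjecture for triangles in regular graphs, that is, for $t=3$ and $m = \D n/2$. They confirmed this case when $\D$ is odd, $r$ is odd, or $3r \le 2(\D+1)$, and they found counterexamples for every even $\D \ge 18$. To our knowledge, the conjecture has remained open for $\tilde k$ and for each $t \ge 4$.

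We settle all of these cases for large $\D$. The conjecture turns out to have an exact threshold in $t$.

\begin{theorem} \label{main}
There is a constant $\D_0$ such that the following statements hold for every $\D \ge \D_0$.
\begin{itemize}
\item[(i)] Conjecture \ref{conj} is true for $\tilde k$, for every critical pair $(n,m)$.
\item[(ii)] If $(\D+1)/2 < t \le \D+1$, then Conjecture \ref{conj} is true for $k_t$, for every critical pair $(n,m)$.
\item[(iii)] If $3 \le t \le (\D+1)/2$, then Conjecture \ref{conj} is false for $k_t$. More precisely, for $q \ge 2$, $n = q(\D+1)+\D-2$, and $m = \lfloor \D n/2 \rfloor$, no $(n,m)$-graph maximizing $k_t$ contains $q-1$ copies of $K_{\D+1}$.
\end{itemize}
\end{theorem}

The constant $\D_0$ does not depend on $n$, $m$, or $t$. Parts (i) and (ii) reduce the extremal problem for every critical pair to graphs on at most $2\D+1$ vertices, and they apply in particular to regular graphs of every order. For part (iii) we use the three-clique construction that was introduced for triangles in \cite{CGLTY}. The same graph is the only close competitor in the proof of (i) and (ii), which is why the two ranges meet exactly. In both directions we estimate the cliques at a vertex through the edges missing from its neighborhood, as in \cite{CC}.

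Section 2 describes the structure of a minimum counterexample to (i) or (ii), and Section 3 shows that no graph has this structure. Part (iii) is proved in Section 4. Section 5 lists some questions that remain.

\section{Minimum counterexample}

Put $D = \D+1$. For a critical pair $(n,m)$ with $n = qD+r$, define
$$j = D-r \qquad \text{and} \qquad E = m - q\binom D2 - \binom r2.$$
Criticality gives $r \ge 1$, so $1 \le j \le D-1$. Note that $n = (q+1)D - j$. We first construct the graphs against which a counterexample will be compared.

\begin{lemma} \label{construct}
Let $(n,m)$ be critical, and let $m_0 = \binom D2 + \binom r2 + E$.
\begin{itemize}
\item[(a)] Some $(D+r,m_0)$-graph contains two disjoint cliques of order $D - \lceil j/2 \rceil$. If $j=3$, we may also require that its remaining vertex has $\lfloor \D/2 \rfloor$ neighbors in each of the two cliques.
\item[(b)] If $j \ge 6$ and $E \le 3r$, then some $(D+r,m_0)$-graph contains $K_{D-3}$.
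\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $s = \lceil j/2 \rceil$ and $c = D-s = \lfloor (D+r)/2 \rfloor$, so that $s \le D/2 \le c$. Join two copies of $K_c$ by an $s$-regular bipartite graph, whose edges we call cross edges. The result is $\D$-regular. If $j$ is odd, add a vertex $z$, choose a matching of $\lfloor \D/2 \rfloor$ cross edges, and replace each of its edges $xy$ by $xz$ and $yz$. For both parities we obtain a graph with $D+r$ vertices and $\lfloor \D(D+r)/2 \rfloor \ge m_0$ edges. By convexity, $2\binom c2 \le \binom D2 + \binom r2$. Hence we can reach $m_0$ edges by deleting cross edges first, and edges at $z$ afterwards. If $j=3$, then $\binom D2 + \binom r2 = 2\binom c2 + \D+1$, so no edge at $z$ is deleted.

(b) Take disjoint copies of $K_{D-3}$ and $K_{r+3}$. Join each vertex of the first clique to three vertices of the second, running through the second clique cyclically. Each vertex of $K_{r+3}$ has room for $j-3$ more edges, and
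$$(r+3)(j-3) - 3(D-3) = r(j-6) \ge 0,$$
so the maximum degree is at most $\D$. This graph has $\binom D2 + \binom r2 + 3r$ edges. Now delete $3r-E$ of the $3(D-3)$ edges between the cliques.
\end{proof}

We prove (i) and (ii) together. In the setting of (i), call every nonempty clique \emph{counted} and put $\a = 1/2$. Including single vertices is harmless, since $n$ is fixed. In the setting of (ii), the counted cliques are those of order $t$, and $\a = t/D$. In both settings,
$$\b := 1-\a \le \frac12.$$
Let $Z$ be the number of counted cliques in $K_D$. The \emph{weight} $w(G)$ of a graph $G$ is its number of counted cliques divided by $Z$. For $U \subseteq V(G)$ we abbreviate $w(G[U])$ to $w(U)$. We always assume that $\D$ is large, and $o(1)$ denotes a quantity that tends to $0$ as $\D \to \infty$, uniformly in all other parameters.

Let $S$ be a uniformly random counted clique of $K_D$. It avoids $s$ given vertices with probability $(2^{D-s}-1)/(2^D-1)$ or $\binom{D-s}{t}/\binom Dt$, and this is at most $\b^s$. Therefore
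\begin{equation} \label{small}
w(U) \le \b^s \quad \text{whenever } |U| \le D-s \text{ and } s \ge 1.
\end{equation}
Moreover, on any set of boundedly many vertices, the distribution of $S$ is within $o(1)$ of that of a set containing each vertex independently with probability $\a$. We call this fact the \emph{product approximation}. We apply it to a set of at most $D$ vertices of a graph by regarding that set as a subset of $V(K_D)$. For instance, $w(K_{D-s}) = \b^s + o(1)$ for bounded $s$.

For a graph $F$, let $\pi(F)$ be the probability that a set containing each vertex independently with probability $\a$ spans no edge of $F$. We call $F$ a star if some vertex meets all of its edges.

\begin{lemma} \label{prob}
If $F$ has $i$ edges, then $\pi(F) \le \b + \a\b^i$. In particular, if $F$ has four edges, then $\pi(F) \le \frac{17}{16}\b$. If $F$ has four edges and is not a star, then $\pi(F) \le \frac78 \b$.
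\end{lemma}

\begin{proof}
The first bound is trivial for $i=0$. Otherwise, let $v$ be a vertex of maximum degree $d \ge 1$. Conditioning on whether $v$ is chosen gives
\begin{equation} \label{rec}
\pi(F) \le \b\,\pi(F-v) + \a\b^d.
\end{equation}
By induction, the right side is at most
$$\b(\b + \a\b^{i-d}) + \a\b^d = \b + \a\b^i - \a(\b-\b^d)(1-\b^{i-d}) \le \b + \a\b^i.$$
Since $\b \le 1/2$, we have $\a\b \le 1/4$, $\a\b^2 \le 1/8$, and $\a\b^3 \le 1/16$. The last of these gives the second bound.

Suppose now that $F$ has four edges and is not a star, so $d \le 3$. If $d=3$, then \eqref{rec} gives $\pi(F) \le \b(1-\a^2+\a\b^2) \le \frac78\b$. If $d=2$, it gives $\pi(F) \le \b(\b+\a\b^2+\a\b) \le \frac78\b$. If $d=1$, then $\pi(F) = \b(1+\a)(1-\a^2)^3 \le \frac{27}{32}\b$.
\end{proof}

For the rest of this section and throughout Section 3, suppose that $G$ is a counterexample to (i) or (ii) with as few vertices as possible. Thus $(n,m)$ is critical, $G$ has maximum weight among the $(n,m)$-graphs, and $G$ has fewer than $q-1$ copies of $K_D$. In particular, $q \ge 2$. If $H$ is any graph supplied by Lemma \ref{construct}, then $(q-1)K_D \cup H$ is an $(n,m)$-graph, so
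\begin{equation} \label{lower}
w(G) \ge q-1+w(H).
\end{equation}
The graph $G$ contains no $K_D$. Indeed, such a clique would be a component, and deleting it would leave a smaller counterexample. To exclude sets that are nearly complete, we need a standard switching argument.

\begin{lemma} \label{switch}
Let $R$ be an $(n',m')$-graph with $n' \ge D$ and $m'+1 \le \D n'/2$. Then $R$ can be turned into an $(n',m'+1)$-graph by deleting at most one edge and adding edges.
\end{lemma}

\begin{proof}
Call a vertex deficient if its degree is less than $\D$. If two deficient vertices are nonadjacent, we join them. So assume that the deficient vertices form a clique. The degrees sum to at most $\D n'-2$. Hence we can choose deficient vertices $u$ and $v$ such that either $u \ne v$, or $u=v$ and $d(u) \le \D-2$.

As $|N[u]| \le \D < n'$, there is a vertex $x \notin N[u]$, and $x$ has degree $\D$. The set $N[v]$ has at most $\D$ elements, and its element $u$ is not adjacent to $x$. Thus $x$ has a neighbor $y \notin N[v]$. Delete $xy$, and add $ux$ and $vy$.
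\end{proof}

\begin{lemma} \label{four}
Every set of $D$ vertices of $G$ misses at least four edges.
\end{lemma}

\begin{proof}
Let $X$ be a set of $D$ vertices missing the smallest possible number $\mu$ of edges. We know that $\mu \ge 1$. Suppose that $\mu \le 3$, and put $p = \b+\a\b^\mu$. By Lemma \ref{prob} and the product approximation, $w(X) \le p+o(1)$.

We claim that each edge $uv$ of $G$ lies in at most $(\a^2p+o(1))Z$ counted cliques. These cliques are contained in $Y = N[u] \cap N[v]$. If $|Y| < D$, there are at most $(\a^2\b+o(1))Z$ of them. If $|Y| = D$, then $Y$ misses at least $\mu$ edges, none of which meets $u$ or $v$, and the claim follows from Lemma \ref{prob}.

Let $c$ be the number of edges leaving $X$. The degree bound gives $c \le 2\mu \le 6$. A clique meeting both $X$ and its complement has at most seven vertices, and it is determined by which of these $c$ edges it contains. In the setting of (ii) no such clique is counted, and in the setting of (i) there are at most $2^6 = o(Z)$ of them. With $R = G-X$, it follows that
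$$w(G) \le p + w(R) + o(1).$$

The graph $R$ has $n-D \ge D$ vertices and $m - \binom D2 + \mu - c$ edges, where $|\mu-c| \le \mu$. Also $m-\binom D2 \le \D(n-D)/2$. By deleting edges or by applying Lemma \ref{switch} repeatedly, we obtain an $(n-D, m-\binom D2)$-graph $R'$ containing all but at most $\mu$ edges of $R$. The claim gives $w(R') \ge w(R) - \mu\a^2p - o(1)$. Hence the $(n,m)$-graph $K_D \cup R'$ satisfies
$$w(K_D \cup R') - w(G) \ge 1 - p(1+\mu\a^2) - o(1).$$
For $\mu=1$, we have $p(1+\mu\a^2) = 1-\a^4 \le 15/16$. For $\mu \in \{2,3\}$, this quantity is the product of $(1-\a)(1+\mu\a^2)$ and $1+\a(1-\a)^{\mu-1}$. Both factors are nonincreasing on $[1/2,1]$, so the product is at most $15/16$ for $\mu=2$ and at most $63/64$ for $\mu=3$. In every case $w(K_D \cup R') > w(G)$, a contradiction.
\end{proof}

For a vertex $v$ of $G$, let $\rho(v)$ be the number of counted cliques containing $v$, divided by $\a Z$. For every $U \subseteq V(G)$ we have
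\begin{equation} \label{sum}
w(U) \le \frac1D \sum_{v \in U} \bigl(\rho(v)+o(1)\bigr).
\end{equation}
In the setting of (ii) this is double counting, because each counted clique has $\a D$ vertices. In the setting of (i), Hoeffding's inequality shows that each vertex lies in at most $2^D\exp(-2D^{1/3}) = o(Z/D)$ cliques with fewer than $D/2 - D^{2/3}$ vertices. Double counting the other cliques gives \eqref{sum}.

\begin{lemma} \label{local}
Every vertex $v$ of $G$ satisfies $\rho(v) \le \frac{17}{16}\b+o(1)$. If $v$ lies in no copy of $K_\D$, then $\rho(v) \le \frac78\b+o(1)$.
\end{lemma}

\begin{proof}
We apply the product approximation to $N[v]$. If $d(v) \le \D-2$, then $\rho(v) \le \b^2+o(1)$. If $d(v) = \D-1$, then $\rho(v) \le \b+o(1)$, and this improves to $\b(1-\a^2)+o(1) \le \frac34\b+o(1)$ unless $N[v]$ is a copy of $K_\D$.

Let $d(v)=\D$, and let $F$ be the graph of edges missing from $N[v]$. None of them meets $v$, and by Lemma \ref{four} there are at least four. Applying Lemma \ref{prob} to four of them gives the first bound. If $F$ is a star, then deleting its center from $N[v]$ leaves a copy of $K_\D$ containing $v$. Otherwise $F$, having more than three edges, contains two disjoint edges. Including these among the four chosen edges gives the second bound.
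\end{proof}

\begin{corollary} \label{q}
We have $q \in \{2,3\}$.
\end{corollary}

\begin{proof}
By \eqref{lower}, \eqref{sum}, and Lemma \ref{local}, we have $q-1 \le w(G) \le (q+1)\left(\frac{17}{32}+o(1)\right)$. This fails for $q \ge 4$, because $\frac35 > \frac{17}{32}$.
\end{proof}

It remains to locate the cliques of $G$. We use a relaxed form of the tight edges and clusters of Cutler and Radcliffe \cite{CR}. Call an edge $uv$ \emph{tight} if $|N[u] \cap N[v]| \ge D-\sqrt D$, and let $\Gamma$ be the spanning subgraph of $G$ formed by the tight edges. A \emph{cluster} is the vertex set of a component of $\Gamma$ that contains a vertex $v$ with $\rho(v) \ge 1/1000$.

\begin{lemma} \label{clustersize}
Every cluster $C$ satisfies $D-68 \le |C| \le D+136$.
\end{lemma}

\begin{proof}
Choose $v \in C$ with $\rho(v) \ge 1/1000$. Then $w(N[v]) \ge 1/2000$, so \eqref{small} gives $|N[v]| \ge D-10$. If $N[v]$ missed $30$ disjoint edges, its weight would be at most $(3/4)^{30}+o(1) < 1/2000$. Deleting the vertices of a maximal matching of missing edges therefore leaves a clique $Q$ with $v \in Q$ and $|Q| \ge D-68$. All edges inside $Q$ are tight, so $Q \subseteq C$.

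For $u \in V(G)$, put $\varphi(u) = |N[u] \cap Q|$. At most $68D$ edges leave $Q$, so at most $136$ vertices $u \notin Q$ have $\varphi(u) \ge D/2$. It suffices to show that $\varphi \ge D/2$ on $C$. If not, take a shortest path in $\Gamma$ from $Q$ to a vertex with $\varphi < D/2$. Its inner vertices lie outside $Q$ and have $\varphi \ge D/2$, so it has at most $137$ edges. Along a tight edge, $\varphi$ changes by at most $\sqrt D$. Thus its last vertex has $\varphi \ge D-68-137\sqrt D \ge D/2$, a contradiction.
\end{proof}

Since $n < (q+1)D \le 4D$, there are at most $q+1$ clusters. Adding empty sets if necessary, list them as $C_1, \dots, C_{q+1}$, where
\begin{equation} \label{sizes}
|C_1| \ge \dots \ge |C_{q+1}| \qquad \text{and} \qquad |C_1| + \dots + |C_{q+1}| \le (q+1)D-j.
\end{equation}

\begin{lemma} \label{clusters}
We have $w(G) \le \sum_{i=1}^{q+1} w(C_i) + \frac1{250} + o(1)$. Moreover, $w(C_i) \le \frac{17}{16}\b+o(1)$ for every $i$, and $w(C_i) \le \frac78\b+o(1)$ if $C_i$ contains no copy of $K_\D$.
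\end{lemma}

\begin{proof}
By \eqref{small}, an edge that is not tight lies in at most $2^{-\sqrt D}Z$ counted cliques. As $G$ has fewer than $2D^2$ edges, all but $o(Z)$ counted cliques lie inside a single component of $\Gamma$. By \eqref{sum}, the set of vertices outside the clusters has weight at most $4/1000+o(1)$. This proves the first assertion.

Each copy of $K_\D$ has only tight edges, so it is contained in any cluster that it meets. The other two assertions now follow from \eqref{sum} and Lemmas \ref{local} and \ref{clustersize}.
\end{proof}

\section{Maximizing the number of large cliques}

We now compare the clusters of $G$ with the graphs of Lemma \ref{construct}. One configuration ties with those graphs asymptotically when $\b=1/2$, so we treat it first by an exact count.

\begin{lemma} \label{exact}
It is impossible that $q=2$, $j=3$, and $V(G)$ is partitioned into three cliques of order $\D$.
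\end{lemma}

\begin{proof}
Suppose otherwise. Each vertex has at most one neighbor outside its own clique, so $k_s(G) = 3\binom \D s$ for every $s \ge 3$. Let $H$ be the graph from Lemma \ref{construct}(a) for $j=3$. For $s \ge 3$,
\begin{align}
k_s(K_D \cup H) - k_s(G) &\ge \binom{\D+1}{s} + 2\binom{\D-1}{s} + 2\binom{\lfloor \D/2 \rfloor}{s-1} - 3\binom \D s \nonumber \\
&= \binom{\D}{s-1} - 2\binom{\D-1}{s-1} + 2\binom{\lfloor \D/2 \rfloor}{s-1} \label{diff1} \\
&= \frac{2s-\D-2}{\D}\binom{\D}{s-1} + 2\binom{\lfloor \D/2 \rfloor}{s-1}. \label{diff2}
\end{align}
In the setting of (ii), take $s=t$, so that $2s \ge \D+2$. If this inequality is strict, then the first term of \eqref{diff2} is positive. If it is an equality, then the first term is $0$ and the second is $2$.

In the setting of (i), the two graphs have the same numbers of vertices and edges, and the sum of \eqref{diff1} over $s \ge 3$ is at least
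$$(2^\D-1-\D) - 2(2^{\D-1}-\D) = \D-1 > 0.$$
In both settings $w(K_D \cup H) > w(G)$, contradicting \eqref{lower}.
\end{proof}

When $j$ is large, the cliques provided by Lemma \ref{construct}(a) are too small to be useful. The next lemma takes their place.

\begin{lemma} \label{two}
If $q=2$, $j \ge 6$, and $G$ contains two disjoint copies of $K_\D$, then $w(G) \ge 1+\b^3-o(1)$.
\end{lemma}

\begin{proof}
Each of the two cliques meets at most $\binom \D2 + \D = \binom D2$ edges, and there are $r+2$ other vertices. Hence
$$E \le \binom{r+2}{2} - \binom r2 = 2r+1 \le 3r.$$
Apply \eqref{lower} to the graph from Lemma \ref{construct}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
Let $G$ be a minimum counterexample. In each case below, we find polynomials $U$ and $L$ such that
$$\sum_{i=1}^{q+1} w(C_i) \le U(\b)+o(1) \qquad \text{and} \qquad w(G) \ge L(\b)-o(1).$$
The upper bound always comes from \eqref{small} and Lemma \ref{clusters}, unless we say otherwise. The lower bound comes from \eqref{lower}, which gives $w(G) \ge q-1$ in general and, by Lemma \ref{construct}(a),
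$$w(G) \ge q-1+2\b^{\lceil j/2 \rceil}-o(1) \qquad \text{for } j \le 8.$$
The only exception is the last row of Case 3. The last column of each table is the value of $L-U$ at $\b=1/2$.
\smallskip

Case 1: $q=3$. If $j \ge 5$, then \eqref{sizes} gives $|C_4| \le D-2$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
 & U(\b) & L(\b) & \text{gap} \\ \hline
j \le 4 & \frac{17}{4}\b & 2+2\b^2 & 3/8 \\
j \ge 5 & \frac{51}{16}\b+\b^2 & 2 & 5/32
\end{array}
$$

Case 2: $q=2$ and $|C_2| \le D-2$. If $j \ge 7$, then \eqref{sizes} gives $|C_3| \le D-3$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
 & U(\b) & L(\b) & \text{gap} \\ \hline
j \le 6 & \frac{17}{16}\b+2\b^2 & 1+2\b^3 & 7/32 \\
j \ge 7 & \frac{17}{16}\b+\b^2+\b^3 & 1 & 3/32
\end{array}
$$

Case 3: $q=2$ and $|C_2| \ge D-1$. Now \eqref{sizes} gives $|C_3| \le D-(j-2)$. If $j=3$ and $|C_3| = D-1$, then the three clusters have $\D$ vertices each and cover $V(G)$. By Lemma \ref{exact}, one of them misses an edge. Its weight is at most $\b(1-\a^2)+o(1) \le \frac34\b+o(1)$, while the other two have weight at most $\b$ each. This gives the second row below. In the last row, the lower bound is Lemma \ref{two}.
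$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
 & U(\b) & L(\b) & \text{gap} \\ \hline
j \le 2 & \frac{51}{16}\b & 1+2\b & 13/32 \\
j=3,\ |C_3| = D-1 & \frac{11}{4}\b & 1+2\b^2 & 1/8 \\
j \in \{3,4\},\ |C_3| \le D-2 & \frac{17}{8}\b+\b^2 & 1+2\b^2 & 3/16 \\
j \in \{5,6\} & \frac{17}{8}\b+\b^3 & 1+2\b^3 & 1/16 \\
j \in \{7,8\} & \frac{17}{8}\b+\b^5 & 1+2\b^4 & 1/32 \\
j \ge 9,\ C_1 \text{ or } C_2 \text{ contains no } K_\D & \frac{31}{16}\b+\b^7 & 1 & 3/128 \\
j \ge 9,\ C_1 \text{ and } C_2 \text{ both contain } K_\D & \frac{17}{8}\b+\b^7 & 1+\b^3 & 7/128
\end{array}
$$

By Corollary \ref{q}, these cases are exhaustive. In every row, $L-U$ has negative derivative on $[0,1/2]$, so $L(\b)-U(\b) \ge 3/128$. On the other hand, Lemma \ref{clusters} gives $L(\b)-U(\b) \le 1/250+o(1)$. This is a contradiction for large $\D$.
\end{proof}

\section{Many small cliques without $K_{\D+1}$}

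In this section we prove part (iii). Following \cite{CGLTY}, let $T$ consist of three disjoint copies of $K_\D$ and a matching of $\lfloor 3\D/2 \rfloor$ edges, each joining two different copies. Such a matching exists because $K_{\D,\D,\D}$ is Hamiltonian. For $n$ and $m$ as in Theorem \ref{main}(iii), the pair $(n,m)$ is critical and $(q-2)K_{\D+1} \cup T$ is an $(n,m)$-graph.

Let $(q-1)K_{\D+1} \cup H$ be any $(n,m)$-graph of the conjectured form. Our goal is to prove that
\begin{equation} \label{goal}
k_t(H) < 3\binom \D t - \binom{\D+1}{t} \qquad \text{for } 3 \le t \le \frac{\D+1}{2},
\end{equation}
which says that this graph has fewer copies of $K_t$ than $(q-2)K_{\D+1} \cup T$.

The graph $H$ has $2\D-1$ vertices and $\lfloor \D(2\D-1)/2 \rfloor$ edges. Let $F$ be its complement, and put $d = \D-2$ and $h = \lceil \D/2 \rceil$. Then $F$ has $2d+3$ vertices. All of them have degree $d$ in $F$, except possibly one of degree $d+1$.

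\begin{lemma} \label{nbhd}
Every neighborhood in $H$ spans at most $\binom d2 + h$ edges of $H$.
\end{lemma}

\begin{proof}
Fix a vertex $v$, and put $A = N_F(v)$ and $B = N_H(v)$. Every edge of $F$ leaving $B$ ends in $A$, and every vertex of $A$ spends one of its edges on $v$.

If $|A| = d$, then $|B| = d+2$ and $2e_F(B) \ge (d+2)d - d(d-1) - 1 = 3d-1$. Hence
$$e_H(B) \le \binom{d+2}{2} - \frac{3d-1}{2} = \binom d2 + \frac{\D+1}{2},$$
and we may round down. If $|A| = d+1$, then $|B| = d+1$ and $2e_F(B) \ge (d+1)d - (d+1)(d-1) = d+1$. Hence $e_H(B) \le \binom d2 + (d-1)/2$.
\end{proof}

This bound suffices for $t \ge 4$. For triangles we use the following lemma. When $\D \ge 18$ is even, it was proved in \cite{CGLTY}. We include a short argument for large $\D$ of either parity.

\begin{lemma} \label{triangles}
We have $k_3(F) \ge 3\D/2$.
\end{lemma}

\begin{proof}
Suppose not. Then some vertex $v$ lies in at most two triangles of $F$, so at least $d^2-4$ edges of $F$ leave $N_F(v)$. Take a maximum cut $(A,B)$ of $F$ with $|A| < |B|$. Since $e(F) \le d^2+(3d+1)/2$, at most $2d$ edges lie inside the two parts. In particular, at most $16$ vertices have more than $d/4$ neighbors in their own part.

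Comparing the degree sums of the parts gives $2e_F(B) - 2e_F(A) \ge d-1$. Thus at least $(d-1)/2 - \binom{16}{2}$ edges inside $B$ have an end with at least $3d/4$ neighbors in $A$. The other end has at least $d/2$ neighbors in $A$, because the cut is maximum. As $|A| \le d+1$, the two ends have at least $d/4-1$ common neighbors in $A$. So $k_3(F) \ge (d/2-121)(d/4-1) > 3\D/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
We verify \eqref{goal}.
\smallskip

Case 1: $t=3$. Every vertex satisfies $d_H(v)d_F(v) \ge \D(\D-2)$. By Goodman's identity \cite{Go},
\begin{align*}
k_3(H)+k_3(F) &= \binom{2\D-1}{3} - \frac12\sum_v d_H(v)d_F(v) \\
&\le \frac{(2\D-1)(\D^2-4\D+6)}{6} = 3\binom \D3 - \binom{\D+1}{3} + \frac{3\D}{2} - 1.
\end{align*}
Now Lemma \ref{triangles} gives \eqref{goal}.
\smallskip

Case 2: $t \ge 4$. Put
$$\varepsilon_t = \frac{\binom{h}{t-2}}{\binom{\D-2}{t-1}} \qquad \text{and} \qquad \gamma_t = \frac{\D(t-2)(\D+1-2t)}{(\D+1-t)(\D-t)} \ge 0.$$
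Applying Lemma \ref{nbhd} and Theorem \ref{KK} to each neighborhood, we obtain
$$t\,k_t(H) \le (2\D-1)(1+\varepsilon_t)\binom{\D-2}{t-1}.$$
On the other hand,
$$t\left(3\binom \D t - \binom{\D+1}{t}\right) = \frac{\D(\D-1)(2\D+2-3t)}{(\D+1-t)(\D-t)}\binom{\D-2}{t-1} = (2\D+\gamma_t)\binom{\D-2}{t-1}.$$
It is therefore enough to show that
\begin{equation} \label{last}
(2\D-1)\varepsilon_t < 1+\gamma_t.
\end{equation}
For fixed $t$ and $\D \to \infty$, the left side tends to $(t-1)2^{3-t}$ and the right side tends to $t-1$. This proves \eqref{last} for $t \in \{4,5,6\}$, and it also shows that $(2\D-1)\varepsilon_6 < 1$. Finally, for $6 \le t < h$,
$$\frac{\varepsilon_{t+1}}{\varepsilon_t} = \frac{t(h-t+2)}{(t-1)(\D-1-t)} \le 1,$$
because this inequality is equivalent to $t(h+1) \le (t-1)(\D-1)$. Hence $(2\D-1)\varepsilon_t < 1$ for all $6 \le t \le h = \lfloor (\D+1)/2 \rfloor$, and \eqref{last} follows.
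\end{proof}

\section{Concluding remarks}

Our proof needs $\D$ to be large, and we have not tried to optimize $\D_0$. For small $\D$ the picture is different: the results of \cite{CGLTY} only give counterexamples for triangles from $\D=18$ on, and the conjecture may well hold below the threshold for the first few values of $\D$. It would be interesting to know whether parts (i) and (ii) of Theorem \ref{main} hold for every $\D$. Like the conjecture itself, they leave open which graph $H$ is best.

Below the threshold, our counterexamples give up only one more copy of $K_{\D+1}$ than Conjecture \ref{conj} allows. For triangles in regular graphs of large degree, it follows from \cite{CGLTY} that only a bounded number of copies is ever lost. We ask whether, for every $3 \le t \le \D+1$ and every critical pair $(n,m)$, each $(n,m)$-graph maximizing $k_t$ contains at least $q-2$ copies of $K_{\D+1}$.

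\end{document}
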